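\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{|\Omega\rangle\langle\Omega|}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Large Deviations for Quasi-Free States]{Large Deviations for Quasi-Free States and Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

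\begin{abstract}
We study large deviations in an arbitrary translation-invariant quasi-free state of lattice fermions. Nothing is assumed about the temperature, a spectral gap or the decay of correlations. In every dimension, the occupation numbers are shown to obey the process-level large deviation principle. Its rate function is the specific relative entropy, for which we give a determinant formula. We deduce the large deviation principle for stationary determinantal processes in $\R^d$ with Hermitian kernel. For non-commuting local observables, we obtain the full principle in dimension one and a local one in higher dimension. The proofs have two parts. We first compare quasi-free states with slightly heated ones, in finite volume. We then compute the large-volume asymptotics of the heated states and remove the heating.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

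In 1910, Einstein \cite{Ein} read Boltzmann's formula as a statement about fluctuations. A macroscopic quantity takes an untypical value with a probability which is exponentially small in the volume, and the exponent is a difference of entropies. This is now called a \emph{large deviation principle}. For classical lattice systems it was made rigorous by Lanford \cite{Lan}, and it reached its final form with Comets \cite{Com}, Olla \cite{Oll}, and F\"ollmer and Orey \cite{FO}. They proved that, under a Gibbs measure, the joint statistics of all local observables obey such a principle, and that the rate function is the relative entropy per site.

The quantum theory is far less complete, even for the ideal Fermi gas. Lebowitz, Lenci and Spohn \cite{LLS} treated the number of particles in a large box, whose generating function is an explicit determinant. Their result was extended to dilute gases in \cite{GLM}. For other observables, there are local results at high temperature \cite{NR,LR}, and a study of the generating functions of weakly interacting fermions at positive temperature \cite{ABPM}. The full principle is known for thermal and finitely correlated states of chains \cite{HMO,Oga}, for classical observables in asymptotically decoupled states \cite{OR}, and for some gapped ground states \cite{DMNS}. These general results rely on adjacent large regions being nearly independent, even on very unlikely events. The Fermi sea is not of this kind. In dimension one, an interval of length $N$ is empty with a probability which is positive but of order $e^{-cN^2}$ \cite{Wid}.

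Two kinds of observables must be distinguished. The first consists of the \emph{functions of the positions} of the particles. In a quasi-free state, the positions form a Pfaffian point process, which is determinantal when there is no pairing \cite{Mac,Sos}. On the lattice, Shirai and Takahashi \cite{ST} proved that a determinantal process is a Gibbs measure when the spectrum of its kernel stays away from $0$ and $1$. This excludes all projection kernels, hence all Fermi seas. For general kernels one knows that the process is Bernoulli \cite{LySt} and that Lipschitz functionals are concentrated \cite{PP}. Process-level principles have been found for particular models, notably for log-gases \cite{LeSe}. Macroscopic density profiles, whose deviations are much more costly, have their own theory \cite{Ber,Eum}. The second kind consists of \emph{sums of non-commuting local terms}, such as the energy of an interacting model. To our knowledge, the large deviation principle in a general quasi-free state was open for both kinds, as soon as the observable is not quadratic in the fields.

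In this article we settle the question for the first kind in every dimension, and for the second kind in dimension one. For the occupation numbers in any translation-invariant quasi-free state, we prove the process-level principle and we compute its rate function (Theorem~\ref{th:lattice}). We also obtain the exact exponential cost of any stationary hard constraint. Theorem~\ref{th:cont} gives the process-level principle for determinantal processes in $\R^d$. Theorem~\ref{th:quantum} gives the full principle for every even local observable of a chain, including in gapless ground states. For non-commuting observables in dimension $d\ge2$, we only prove a local principle.

Our starting point is the work of Sabin \cite{Sab} on pair creation in strong fields. To bound the vacuum expectation of a mixed quasi-free state with pairing, he replaces the projection $\vac$ by $e^{-\beta\cN}$, where $\cN$ is the number operator. He also shows that a rotated vacuum is dominated by $e^{-\beta\cN}$, at a cost which is exponential in its number of particles. Large deviations are not considered in \cite{Sab}. However, after a particle-hole transformation, the probability of any configuration is a vacuum expectation of exactly this type. We make both comparisons two-sided, and they then replace the missing independence.

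Section 1 contains the definitions and the three theorems. Section 2 gathers finite-volume estimates on quasi-free states, which do not use translation invariance. In Section 3 we determine the asymptotic probability of a configuration. The theorems are proved in Sections 4, 5 and 6. Appendix A recalls some bounds on the evolution of the fields in imaginary time.

\section{Large deviation principles}

\subsection{Quasi-free states and occupation numbers}

Fix $d,k\ge1$ and label the modes by $u\in\mathbb L:=\Z^d\times\{1,\dots,k\}$. From the creation and annihilation operators we form the Majorana fields and the spins
$$c_{(u,1)}:=a_u+a_u^*,\qquad c_{(u,2)}:=i(a_u^*-a_u),\qquad Z_u:=ic_{(u,1)}c_{(u,2)}=2a_u^*a_u-1.$$
Let $M$ be a real antisymmetric operator on $\ell^2(\mathbb L\times\{1,2\})$ with $\|M\|\le1$. The \emph{quasi-free state} $\omega=\omega_M$ with covariance $M$ vanishes on odd monomials and satisfies
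\begin{equation}\label{eq:wick}
\omega(i^pc_{j_1}\cdots c_{j_{2p}})=\Pf\,(M_{j_aj_b})_{1\le a,b\le 2p}
\end{equation}
for distinct indices \cite{BLS,Bra}. Giving $M$ amounts to giving the one-particle density matrix $\gamma$ and the pairing matrix $\alpha$ used in \cite{Sab}. \emph{Our only assumption is that $M$ commutes with the translations of $\Z^d$.}

The operators $Z_u$ commute. Their joint law in $\omega$ is a probability measure $\mu$ on $\Sigma:=\{-1,1\}^{\mathbb L}$. When $\alpha=0$, it is the determinantal process with kernel $\gamma$, and every translation-invariant kernel $0\le\gamma\le1$ occurs in this way.

We denote by $\theta_x$ the shifts of $\Sigma$, and by $\cM$ the compact metrizable set of shift-invariant probability measures. The entropy per site $h(\nu)$ is affine and upper semicontinuous on $\cM$. We work in the cube $\Lambda:=\{0,\dots,N-1\}^d$, which carries $n:=k|\Lambda|$ modes. Limits are taken as $N\to\infty$ unless stated otherwise. We write $S_\Lambda f:=\sum_{x\in\Lambda}f\circ\theta_x$. The \emph{empirical field} is
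$$R_\Lambda:=\frac1{|\Lambda|}\sum_{x\in\Lambda}\delta_{\theta_x\sigma^{\rm per}}\in\cM,$$
where $\sigma^{\rm per}$ is the periodic extension of the restriction $\sigma_\Lambda$.

Random variables $Y_\Lambda$ satisfy the \emph{large deviation principle} (LDP) with rate function $I$ if $I$ has compact sublevel sets and
$$\limsup\frac{\log\mathbb P(Y_\Lambda\in F)}{|\Lambda|}\le-\inf_FI,\qquad\liminf\frac{\log\mathbb P(Y_\Lambda\in O)}{|\Lambda|}\ge-\inf_OI$$
for all closed sets $F$ and open sets $O$.

Let $J$ act as $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on the two fields of each mode. We view $\sigma\in\Sigma$ as a multiplication operator, which commutes with $J$, and we set
\begin{equation}\label{eq:phi}
\boxed{A_\sigma:=\frac{1-\sigma JM}2,\qquad\phi(\sigma):=-\frac14\tr_0\log(A_\sigma^*A_\sigma)\in[0,\infty].}
\end{equation}
Here $\tr_0$ is the sum of the $2k$ diagonal entries attached to the origin of $\Z^d$.

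\begin{theorem}\label{th:lattice}
Let $\omega$ be a translation-invariant quasi-free state.

\noindent\textup{(i)} For every $\nu\in\cM$, the specific relative entropy exists in $[0,\infty]$ and equals
$$\boxed{I(\nu):=\lim\frac{H(\nu_\Lambda|\mu_\Lambda)}{|\Lambda|}=\int\phi\,d\nu-h(\nu).}$$
It vanishes if and only if $\nu=\mu$.

\noindent\textup{(ii)} Under $\mu$, the empirical field $R_\Lambda$ satisfies the LDP with rate function $I$.

\noindent\textup{(iii)} Let $X\subset\Sigma$ be non-empty, closed and shift-invariant, let $f$ be continuous on $X$, and let $q>0$. Denote by $X_\Lambda$ the set of restrictions of $X$ to $\Lambda$, and choose an extension $\hat\tau\in X$ of each $\tau\in X_\Lambda$. Then
$$\lim\frac1{|\Lambda|}\log\sum_{\tau\in X_\Lambda}\mu_\Lambda(\tau)^q\,e^{S_\Lambda f(\hat\tau)}=\max_{\nu\in\cM,\ \nu(X)=1}\Big\{h(\nu)+\int(f-q\phi)\,d\nu\Big\},$$
where both sides may equal $-\infty$.
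\end{theorem}

\begin{remark}
In the determinantal case, $\phi(\sigma)=-\tr_0\log|\gamma-\mathbf 1_{\{\sigma=-1\}}|$, where the trace now runs over the $k$ modes at the origin. Thus $\exp(-\int\phi\,d\nu)$ is a Fuglede--Kadison determinant. For $\nu=\mu$ we get the formula $h(\mu)=\int\phi\,d\mu$ for the entropy studied in \cite{LySt}. Another representation of this entropy is given in \cite{Mes}.
\end{remark}

\begin{remark}
Statement (iii) does not follow from (ii), which gives no lower bound on the probability of a hard constraint. When $X$ forbids double occupancy, (iii) gives the exponential rate of the expectation of the Gutzwiller projector in any Fermi sea. When $X=\Sigma$ and $f=0$, it shows that the R\'enyi entropies of $\mu$ have a density for every $q>0$. Results of the latter type were known under additional hypotheses on the kernel \cite{FLQ}.
\end{remark}

\subsection{Determinantal processes in the continuum}

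Let $0\le\mathsf K\le1$ be a locally trace-class operator on $L^2(\R^d)$. The associated determinantal process $\xi$ is characterized by
\begin{equation}\label{eq:laplace}
\E\,e^{\xi(g)}=\det\big(1+(e^g-1)\mathsf K\big)
\end{equation}
for bounded, compactly supported $g$ \cite{Sos}. We assume that $\mathsf K$ commutes with a unitary representation of $\Z^d$ of the form $(U_x\psi)(y)=e^{i\chi_x(y)}\psi(y-x)$. This covers the sine process and the ideal Fermi gas in any dimension and at any temperature. After a dilation, it also covers the Ginibre process.

Configurations are locally finite integer-valued measures, with the vague topology. Their $\Z^d$-invariant laws carry the weak topology. We define $R_\Lambda$ as above, from the periodic extension of the restriction of $\xi$ to $[0,N)^d$.

\begin{theorem}\label{th:cont}
The empirical field of $\xi$ satisfies the LDP. The rate function is convex and it vanishes only at the law of $\xi$.
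\end{theorem}

We do not identify this rate function with a specific relative entropy.

\subsection{Non-commuting observables}

We return to the lattice. Let $Q=Q^*$ be an even polynomial in finitely many fields, with translates $Q_x$. Let $K_\Lambda$ be the sum of the $Q_x$ supported in $\Lambda$, and let $\pi_\Lambda$ be the law of $K_\Lambda/|\Lambda|$ in the state $\omega$.

\begin{theorem}\label{th:quantum}
There is a $t_0\in(0,\infty]$, depending only on $Q$, such that the following holds for every translation-invariant quasi-free state $\omega$.

\noindent\textup{(i)} For $|t|<t_0$, the limit
$$\boxed{P(t):=\lim\frac1{|\Lambda|}\log\omega\big(e^{tK_\Lambda}\big)}$$
exists. It is convex, and $P(t)=t\,\omega(Q)+O(t^2)$ near $t=0$.

\noindent\textup{(ii)} If $|t|<t_0$ and $a$ is a subgradient of $P$ at $t$, then the lower and upper limits of $|\Lambda|^{-1}\log\pi_\Lambda((a-\delta,a+\delta))$ both tend to $P(t)-ta$ as $\delta\to0$.

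\noindent\textup{(iii)} Assume that $d=1$, or that the $Q_x$ commute, or that $Q$ is quadratic. Then $t_0=\infty$ and $\pi_\Lambda$ satisfies the LDP. The rate function is $P^*(a)=\sup_t\{ta-P(t)\}$, and it vanishes only at $a=\omega(Q)$.
\end{theorem}

\begin{remark}
The number $t_0$ is a radius of analyticity for the dynamics generated by $Q$. It can be finite when $d\ge2$ \cite{Bou}, and we make no claim beyond it.
\end{remark}

\subsection{Strategy of the proof}

We heat the state by replacing $M$ with $sM$, for $s$ slightly below $1$. The heated state is stable under changes of $M$ whose trace norm is small compared with the volume. Since the kernel of $M$ is square-summable, cutting it along a coarse grid is such a change. The heated state therefore has a simple large deviation theory.

It remains to let $s\to1$. Heating amounts to applying a small density of local kicks. These hardly move the empirical field, which is enough for the LDP. They can, however, change the probability of a single configuration by an arbitrarily large factor. Statements (i) and (iii) of Theorem~\ref{th:lattice} need a bound on this factor, and it is provided by Proposition~\ref{prop:vac}.

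\section{On the comparison of quasi-free states}\label{sec:comparison}

\subsection{Notation}

In this section there are $n$ modes, and $M$ is any real antisymmetric $2n\times2n$ matrix with $\|M\|\le1$. We write $\rho_M$ for the density matrix of $\omega_M$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. For $\sigma\in\{-1,1\}^n$, let
$$\cN_\sigma:=\sum_u\frac{1-\sigma_uZ_u}2,$$
and let $\Pi_\sigma$ be the projection on its kernel. The probability of $\sigma$ is $\omega(\Pi_\sigma)$. A particle-hole transformation on the occupied modes maps $\cN_\sigma$ to $\cN$ and $\Pi_\sigma$ to $\vac$. In general it creates pairing, even if $\omega$ has none.

\subsection{Vacuum expectation}

\begin{proposition}[Vacuum Expectation and Generating Function]\label{prop:vac}
Let $A=A_\sigma$ be given by \eqref{eq:phi}, and let $B:=(A+A^*)/2$. Then $A^*A\le B\le1$. For $\eps>0$ and $e^{-\beta}=\eps/(1+\eps)$, we have
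\begin{equation}\label{eq:gen}
\omega(\Pi_\sigma)=\det(A)^{1/2},\qquad\omega(e^{-\beta\cN_\sigma})=(1+\eps)^{-n}\det(A+\eps)^{1/2},
\end{equation}
and
\begin{equation}\label{eq:two}
\boxed{\log\det(A+\eps)-\Tr\log(1+\eps B^{-1})\le\log\det A\le\log\det(A+\eps).}
\end{equation}
The left side is $-\infty$ if $B$ is singular.
\end{proposition}

\begin{proof}
Write $A=(1+T)/2$, where $\|T\|\le1$. Then
$$4A^*A=1+T+T^*+T^*T\le2+T+T^*=4B\le4.$$

Let $w=(w_u)$ be non-zero numbers. By \eqref{eq:wick} and the expansion of the Pfaffian of a sum,
$$\omega\Big(\prod_u(1+w_uZ_u)\Big)=\sum_D\Pf(M_D)\prod_{u\in D}w_u=\Pf(M+w^{-1}J)\prod_uw_u,$$
where $D$ runs over the sets of modes. The square of this number is $\det(1-wJM)$. Take $w=s\sigma$ with $s=(1+2\eps)^{-1}$. The operator on the left is then non-negative, and we find
\begin{equation}\label{eq:flip}
\omega\Big(\prod_u\frac{1+s\sigma_uZ_u}2\Big)=(1+2\eps)^{-n}\det(A+\eps)^{1/2}.
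\end{equation}
The product equals $((1+\eps)/(1+2\eps))^ne^{-\beta\cN_\sigma}$, and it tends to $\Pi_\sigma$ as $\eps\to0$. This proves \eqref{eq:gen}.

Now write $A=B+iC$ with $C$ self-adjoint. For $t>0$, the self-adjoint part of $(A+t)^{-1}$ is
$$\big(B+t+C(B+t)^{-1}C\big)^{-1},$$
which lies between $0$ and $(B+t)^{-1}$. Since $A$ is a real matrix, this gives
$$0\le\frac d{dt}\log\det(A+t)=\Tr(A+t)^{-1}\le\Tr(B+t)^{-1}.$$
Integration over $(0,\eps)$ yields \eqref{eq:two}.
\end{proof}

\begin{remark}
For the empty configuration, $B$ has the eigenvalues of $1-\gamma$, each counted twice. Letting $\eps\to\infty$ in \eqref{eq:two} and using $A^*A\le B$, we get
$$\det(1-\gamma)\le\omega(\vac)\le\det(1-\gamma)^{1/2}\le e^{-\Tr\gamma/2}.$$
This is a two-sided form of the bound of \cite[Section 2.5]{Sab}. The first inequality is an instance of the Ostrowski--Taussky inequality.
\end{remark}

\subsection{Domination}

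The next two statements play the role of the operator domination in \cite[Section 2.5]{Sab}.

\begin{proposition}[Heated States Dominate Each Other]\label{prop:dom}
If $\|M\|,\|M'\|\le s<1$, then
$$\boxed{\rho_{M'}\le\exp\Big(\frac{\|M-M'\|_1}{2(1-s)}\Big)\,\rho_M.}$$
\end{proposition}

\begin{proof}
By \eqref{eq:wick}, $\rho_M$ is a combination of monomials in the fields, whose coefficients are Pfaffians of submatrices of $M$. Let $E$ be real antisymmetric, of rank $2$ and norm $1$. These Pfaffians are affine along the direction $E$, hence
$$\rho_M\pm(1-s)\,\partial_E\rho_M=\rho_{M\pm(1-s)E}\ge0.$$
The normal form of antisymmetric matrices gives $M'-M=\sum_i\lambda_iE_i$, with $E_i$ as above and $\sum_i|\lambda_i|=\|M-M'\|_1/2$. The segment $M_t=M+t(M'-M)$ stays in the ball of radius $s$. Therefore
$$\frac d{dt}\rho_{M_t}\le\frac{\|M-M'\|_1}{2(1-s)}\rho_{M_t},$$
and we conclude by Gronwall's lemma, applied to each expectation value.
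\end{proof}

\begin{lemma}[Heating by Kicks]\label{lem:kick}
Let $0<p<1/2$ and $s=(1-2p)^2$. Let $\mathcal S$ be the random set which contains each of the $2n$ indices independently with probability $p$, and let $c_{\mathcal S}$ be the ordered product of the corresponding fields. Then $\omega_{sM}(O)=\E\,\omega_M(c_{\mathcal S}^*Oc_{\mathcal S})$ for all $O$.
\end{lemma}

\begin{proof}
Both sides vanish on odd monomials. For a monomial $c_D$ of even degree, $c_jc_Dc_j$ equals $-c_D$ if $j\in D$ and $c_D$ otherwise. Hence $\E\,c_{\mathcal S}^*c_Dc_{\mathcal S}=s^{|D|/2}c_D$. This is the factor by which the Pfaffian in \eqref{eq:wick} changes.
\end{proof}

\subsection{Concentration}

The following bound will show that the rate functions have a single zero. The idea is that a small tilt creates few particles above the quasi-free vacuum.

\begin{proposition}[Gaussian Bound]\label{prop:conc}
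There are $C,t_1>0$, depending only on $Q$, $d$ and $k$, such that for every quasi-free state and all $|t|\le t_1$,
$$0\le\log\omega(e^{tK_\Lambda})-t\,\omega(K_\Lambda)\le C|\Lambda|t^2.$$
\end{proposition}

\begin{proof}
The lower bound is Jensen's inequality. The matrix
$$\widetilde M=\begin{pmatrix}M&\sqrt{1+M^2}\\-\sqrt{1+M^2}&-M\end{pmatrix}$$
satisfies $\widetilde M^2=-1$. It is thus the covariance of a pure state $\Psi$ on $2n$ modes which extends $\omega$. The matrix $F=(1+i\widetilde M)/2$ is an orthogonal projection. The operators $b_j=\sum_lF_{lj}c_l$ have norm $1$ and satisfy $b_j\Psi=0$ and $c_j=b_j+b_j^*$.

Write $K=K_\Lambda$ and let $\Phi$ be the normalization of $e^{tK/2}\Psi$. Since $e^{tK/2}b_je^{-tK/2}$ annihilates $\Phi$, we have
$$b_j\Phi=\sum_lF_{lj}D_l\Phi,\qquad D_l:=c_l-e^{tK/2}c_le^{-tK/2}.$$
The $D_l$ vanish on the added modes. By Lemma~\ref{lem:app}, the others have norm at most $C|t|$ for small $t$. As $F$ is a projection,
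$$\sum_j\|b_j\Phi\|^2\le\sum_l\|D_l\Phi\|^2\le Cnt^2.$$

By Wick's theorem, $c_{j_1}\cdots c_{j_m}-\omega(c_{j_1}\cdots c_{j_m})$ is a combination of at most $3^m$ non-empty normal-ordered products of the $b_{j_i}^*$ and $b_{j_i}$, with coefficients of modulus at most $1$. Each product begins with a creation operator or ends with an annihilation operator. Its expectation in $\Phi$ is therefore bounded by $\max_i\|b_{j_i}\Phi\|$. Each index occurs in a bounded number of the monomials of $K$, so the Cauchy--Schwarz inequality gives
$$|\langle\Phi,K\Phi\rangle-\omega(K)|\le C\sum_j\|b_j\Phi\|\le Cn|t|.$$
Finally, $\langle\Phi,K\Phi\rangle$ is the derivative of $\log\omega(e^{tK})$, and we integrate in $t$.
\end{proof}

\section{Asymptotics of the probability of a configuration}\label{sec:szego}

\subsection{Main results}

From now on $M$ is translation-invariant. We denote by $1_\Lambda$ the projection on the fields in $\Lambda$, and by $M_\Lambda$, $A_{\sigma,\Lambda}$ the corresponding compressions. Since $\sigma J$ commutes with $1_\Lambda$, the matrix $A_{\sigma,\Lambda}$ is that of Proposition~\ref{prop:vac} for the restriction of $\omega$ to $\Lambda$.

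The blocks $M(x,y)$ satisfy $\sum_y\|M(0,y)\|_2^2\le2k$. By dominated convergence,
\begin{equation}\label{eq:eta}
\eta_N:=\frac{\|1_\Lambda M(1-1_\Lambda)\|_2^2}{|\Lambda|}=\sum_y\|M(0,y)\|_2^2\,\frac{|\Lambda\setminus(\Lambda-y)|}{|\Lambda|}\longrightarrow0.
\end{equation}
This is the only decay that we shall use. For $0<\eps\le1$, we define
$$\phi_\eps(\sigma):=-\frac14\tr_0\log|A_\sigma+\eps|^2,\qquad r_\eps(\sigma):=\frac12\tr_0\log\big(1+\eps|A_\sigma|^{-2}\big)\in[0,\infty].$$

\begin{proposition}[Regularized Determinant]\label{prop:reg}
The function $\phi_\eps$ is continuous on $\Sigma$, and it increases to $\phi$ as $\eps\downarrow0$. For fixed $\eps$,
$$\sup_{\sigma\in\Sigma}\Big|\frac12\log\det(A_{\sigma,\Lambda}+\eps)+S_\Lambda\phi_\eps(\sigma)\Big|=o(|\Lambda|).$$
\end{proposition}

\begin{proposition}[Upper and Lower Bounds]\label{prop:bounds}
For fixed $\eps$, and uniformly in $\sigma$,
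$$\boxed{S_\Lambda\phi_\eps(\sigma)-o(|\Lambda|)\le-\log\mu_\Lambda(\sigma_\Lambda)\le S_\Lambda(\phi_\eps+r_\eps)(\sigma)+o(|\Lambda|).}$$
\end{proposition}

\begin{corollary}[Szeg\H o Limit]\label{cor:szego}
For every $\nu\in\cM$,
$$\lim\frac1{|\Lambda|}\int-\log\mu_\Lambda(\sigma_\Lambda)\,d\nu(\sigma)=\int\phi\,d\nu.$$
\end{corollary}

For positive operators, limit theorems of this kind follow from Jensen's inequality; see \cite{LT} for a general version. The operator $A_\sigma$ is not self-adjoint, and \eqref{eq:two} is what reduces the problem to its positive part.

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
We drop the index $\sigma$. As in Proposition~\ref{prop:vac}, we have $|A|^2\le B\le1$. The operator
$$|A+\eps|^2=|A|^2+2\eps B+\eps^2$$
increases with $\eps$ and lies between $|A|^2+\eps^2$ and $|A|^2+3\eps$. Since the logarithm is operator monotone, $\phi_\eps$ increases to $\phi$ by monotone convergence. The spectra of $|A+\eps|^2$ and $|A_\Lambda+\eps|^2$ lie in $[\eps^2,4]$, where the logarithm is a uniform limit of polynomials. The maps $\sigma\mapsto A_\sigma$ and $\sigma\mapsto A_\sigma^*$ are strongly continuous, so $\phi_\eps$ is continuous.

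By translation invariance, the quantity to be estimated equals
$$\frac14\Big|\Tr\log|A_\Lambda+\eps|^2-\Tr\big(1_\Lambda\log|A+\eps|^2\,1_\Lambda\big)\Big|.$$
Replacing the logarithm by a polynomial at uniform distance $\delta$ changes it by at most $n\delta$. It is therefore enough to consider a product of $m$ factors $X_i\in\{A+\eps,A^*+\eps\}$. We insert $1_\Lambda$ between the factors, one place at a time. By \eqref{eq:eta},
$$\big\|1_\Lambda X_1\cdots X_m1_\Lambda-1_\Lambda X_11_\Lambda\cdots1_\Lambda X_m1_\Lambda\big\|_2\le m2^m\sqrt{|\Lambda|\eta_N}.$$
This difference has rank at most $2n$. Its trace is thus $o(|\Lambda|)$, uniformly in $\sigma$.
\end{proof}

By \eqref{eq:gen} and \eqref{eq:two}, $\mu_\Lambda(\sigma_\Lambda)\le\det(A_{\sigma,\Lambda}+\eps)^{1/2}$. The first inequality of Proposition~\ref{prop:bounds} follows.

\subsection{Proof of the lower bound}

\begin{proof}[End of the proof of Proposition \ref{prop:bounds}]
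The function
$$g(y):=\log(1+\eps/y)=\int_0^\eps\frac{dt}{y+t}$$
is convex and operator decreasing. The self-adjoint part of $A_\Lambda$ is the compression $B_\Lambda$ of $B$. Let $(v_i)$ be an orthonormal basis of eigenvectors of $B_\Lambda$. Jensen's inequality and the bound $B\ge|A|^2$ give
$$\Tr g(B_\Lambda)=\sum_ig(\langle v_i,Bv_i\rangle)\le\sum_i\langle v_i,g(B)v_i\rangle\le\sum_i\langle v_i,g(|A|^2)v_i\rangle=2S_\Lambda r_\eps,$$
where infinite values are allowed. By \eqref{eq:gen} and \eqref{eq:two},
$$-\log\mu_\Lambda(\sigma_\Lambda)\le-\frac12\log\det(A_\Lambda+\eps)+S_\Lambda r_\eps(\sigma).$$
We conclude with Proposition~\ref{prop:reg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:szego}]
By Proposition~\ref{prop:bounds}, the lower limit is at least $\int\phi_\eps\,d\nu$, which increases to $\int\phi\,d\nu$. This settles the case $\int\phi\,d\nu=\infty$.

Otherwise, the upper limit is at most $\int(\phi+r_\eps)\,d\nu$. For $0<y\le1$ we have $\log(1+\eps/y)\le\log(2/y)$, hence $r_\eps\le2\phi+k\log2$. By dominated convergence for the spectral measures of $|A_\sigma|^2$, we also have $r_\eps(\sigma)\to0$ whenever $\phi(\sigma)<\infty$. Therefore $\int r_\eps\,d\nu\to0$ as $\eps\to0$.
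\end{proof}

\section{Proof of Theorem \ref{th:lattice}}

We use two classical results.
\begin{itemize}
\item[(a)] Under the uniform product measure on $\Sigma$, the field $R_\Lambda$ satisfies the LDP with rate function $k\log2-h$ \cite{Com,Oll,FO}.
\item[(b)] For $X$ as in (iii) and $f$ continuous, $|\Lambda|^{-1}\log\sum_{\tau\in X_\Lambda}e^{S_\Lambda f(\hat\tau)}$ converges to the maximum of $h(\nu)+\int f\,d\nu$ over the $\nu\in\cM$ carried by $X$ \cite[Chapter 3]{Rue}.
\end{itemize}
We also use the following elementary fact. If upper semicontinuous functions on a compact set decrease to a limit, then their maxima converge to the maximum of the limit.

\begin{proof}[Proof of \textup{(i)}]
We have $H(\nu_\Lambda|\mu_\Lambda)=-H(\nu_\Lambda)-\int\log\mu_\Lambda\,d\nu_\Lambda$, where $H(\nu_\Lambda)$ is the Shannon entropy. The formula for $I$ thus follows from Corollary~\ref{cor:szego}. Clearly $I(\mu)=0$.

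Let $f$ be a real function of finitely many spins, and let $Q=f(Z)$. The entropy inequality reads
$$t\int K_\Lambda\,d\nu\le H(\nu_\Lambda|\mu_\Lambda)+\log\omega(e^{tK_\Lambda}).$$
With Proposition~\ref{prop:conc}, it gives $t\int f\,d(\nu-\mu)\le I(\nu)+Ct^2$ for $|t|\le t_1$. If $I(\nu)=0$, then $\int f\,d\nu=\int f\,d\mu$ for all such $f$, and $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The function $I$ is the supremum of the lower semicontinuous functions $\int\phi_\eps\,d\nu-h(\nu)$. Its sublevel sets are therefore compact.

Let $\mu^\eps$ be obtained from $\mu$ by flipping the spins independently with probability $p=\eps/(1+2\eps)$. In the determinantal case, this is one of the Gibbs measures of \cite{ST}. The probability $\mu^\eps_\Lambda(\sigma_\Lambda)$ is the left side of \eqref{eq:flip}. Applying Proposition~\ref{prop:reg} to $\sigma^{\rm per}$, we find
$$\mu^\eps_\Lambda(\sigma_\Lambda)=(1+2\eps)^{-n}\exp\Big(-|\Lambda|\int\phi_\eps\,dR_\Lambda+o(|\Lambda|)\Big),$$
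uniformly in $\sigma$. Since $\phi_\eps$ is continuous, (a) and Varadhan's lemma show that $R_\Lambda$ satisfies the LDP under $\mu^\eps$, with rate function
$$I_\eps(\nu)=\int\phi_\eps\,d\nu-h(\nu)+k\log(1+2\eps).$$

By \eqref{eq:two} and \eqref{eq:flip}, we have $\mu_\Lambda\le(1+2\eps)^n\mu_\Lambda^\eps$. For a closed set $F$, this yields
$$\limsup\frac{\log\mu(R_\Lambda\in F)}{|\Lambda|}\le\max_{\nu\in F}\Big\{h(\nu)-\int\phi_\eps\,d\nu\Big\}.$$
The right side tends to $-\min_FI$ as $\eps\to0$. This is the upper bound.

For the lower bound, fix $\nu$ with $I(\nu)<\infty$, and denote by $O_\delta$ the open ball of radius $\delta$ around it. There is an $\eta>0$ such that, for large $N$, flipping at most $\eta n$ spins of $\Lambda$ moves $R_\Lambda$ by less than $\delta$. The probability of a larger number of flips is at most $2^np^{\eta n}$. Hence
$$\mu^\eps(R_\Lambda\in O_\delta)\le\mu(R_\Lambda\in O_{2\delta})+2^np^{\eta n}.$$
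The left side is at least $\exp(-|\Lambda|I_\eps(\nu)-o(|\Lambda|))$, and $I_\eps(\nu)\le I(\nu)+k\log(1+2\eps)$. When $\eps$ is small, the last term is exponentially smaller than this. Letting $N\to\infty$ and then $\eps\to0$, we obtain $\liminf|\Lambda|^{-1}\log\mu(R_\Lambda\in O_{2\delta})\ge-I(\nu)$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
By the first inequality of Proposition~\ref{prop:bounds} and by (b), the upper limit is at most the maximum of $h(\nu)+\int(f-q\phi_\eps)\,d\nu$ over the $\nu\in\cM$ carried by $X$. We then let $\eps\to0$.

Conversely, let $\nu\in\cM$ be carried by $X$, with $\int\phi\,d\nu<\infty$. Jensen's inequality gives
$$\log\sum_{\tau\in X_\Lambda}\mu_\Lambda(\tau)^qe^{S_\Lambda f(\hat\tau)}\ge H(\nu_\Lambda)+\sum_{\tau\in X_\Lambda}\nu_\Lambda(\tau)\big(q\log\mu_\Lambda(\tau)+S_\Lambda f(\hat\tau)\big).$$
Since $f$ is uniformly continuous, changing the extension $\hat\tau$ changes $S_\Lambda f$ by $o(|\Lambda|)$. By Corollary~\ref{cor:szego}, the right side divided by $|\Lambda|$ tends to $h(\nu)+\int(f-q\phi)\,d\nu$.
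\end{proof}

\section{Proof of Theorem \ref{th:cont}}

We reduce the problem to the lattice, by the discretization of Osada and Osada \cite{OO}. Two further results are needed.
\begin{itemize}
\item[(c)] \cite[Theorem 4.2.16 and Lemma 1.2.18]{DZ}. Let $Y_\Lambda$ be exponentially tight in a metric space. For each $m$, let $Y_\Lambda^m$ satisfy the LDP with rate function $I_m$. Assume that, for every $\delta>0$,
$$\lim_{m\to\infty}\limsup_{N\to\infty}\frac1{|\Lambda|}\log\mathbb P\big(\operatorname{dist}(Y_\Lambda,Y_\Lambda^m)>\delta\big)=-\infty.$$
Then $Y_\Lambda$ satisfies the LDP with rate function
$$\tilde I(y)=\sup_{\delta>0}\ \liminf_{m\to\infty}\ \inf_{\operatorname{dist}(y',y)<\delta}I_m(y').$$
\item[(d)] \cite{PP}. Consider a determinantal process with Hermitian kernel and with finite mean number of points $\bar n$. If a functional $G$ changes by at most $1$ when a point is added or removed, then
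$$\mathbb P(|G-\E G|\ge a)\le5\exp\big(-a^2/(16(a+2\bar n))\big).$$
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:cont}]
Cut $[0,1)^d$ into cells of side $1/m$. Choose an orthonormal basis $(\psi_i)_{i\ge1}$ of $L^2([0,1)^d)$ in which each function is supported in one cell. The matrix of $\mathsf K$ in the orthonormal basis $(U_x\psi_i)$ is translation-invariant. It defines a determinantal process $\zeta$ on $\Z^d\times\N$.

Send each index $(x,i)$ to the center of the cell which carries $U_x\psi_i$. Apply \eqref{eq:laplace} to the functions which are constant on cells. This shows that the image of $\zeta$ has the same law as the process obtained by moving each point of $\xi$ to the center of its cell. We couple $\xi$ and $\zeta$ so that these two processes are equal.

Choose $k$ such that $\sum_{i>k}\langle\psi_i,\mathsf K\psi_i\rangle\le1/m$. Let $\xi^m$ be the image of the points of $\zeta$ with $i\le k$. Its empirical field $R_\Lambda^m$ is a continuous affine image of the empirical field of a lattice determinantal process. By Theorem~\ref{th:lattice} and the contraction principle, $R_\Lambda^m$ satisfies the LDP with a convex rate function $I_m$.

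We metrize the vague topology by $\sum_l2^{-l}\min(1,|\xi(g_l)-\xi'(g_l)|)$, for a suitable sequence of compactly supported Lipschitz functions $g_l$. On laws we use the associated Wasserstein distance. Let $V$ be the number of points of $\xi$ in $[0,N)^d$, and let $V'$ be the number of points discarded there. Matching the shifts in the two empirical fields, we get for every $l$
$$\operatorname{dist}(R_\Lambda,R_\Lambda^m)\le2^{-l}+C_l\,\frac{V/m+V'}{|\Lambda|}.$$
Let $\varrho$ be the mean number of points in $[0,1)^d$. The inequality $\det(1+T)\le e^{\Tr T}$ for $T\ge0$ gives $\E\,e^V\le e^{2\varrho|\Lambda|}$ and $\E\,m^{V'}\le e^{|\Lambda|}$. Therefore
$$\mathbb P(V>m\delta|\Lambda|)\le e^{-(m\delta-2\varrho)|\Lambda|},\qquad\mathbb P(V'>\delta|\Lambda|)\le e^{-(\delta\log m-1)|\Lambda|},$$
and the approximation hypothesis of (c) holds. The invariant laws of intensity at most $L$ form a relatively compact set, and the intensity of $R_\Lambda$ is $V/|\Lambda|$. The first bound thus also gives exponential tightness. The LDP follows from (c).

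The same argument applies to every subsequence of values of $m$, and the rate function is unique. Hence $\liminf_m$ may be replaced by $\limsup_m$ in the formula for $\tilde I$. Since the $I_m$ are convex and the Wasserstein distance is jointly convex, $\tilde I$ is convex.

Finally, let $\nu$ differ from the law of $\xi$. There is a continuous, compactly supported $g\ge0$ such that $f(\xi)=e^{-\xi(g)}$ satisfies $\int f\,d\nu\neq\E f$. The functional $|\Lambda|\int f\,dR_\Lambda$ changes by a bounded amount when a point is added or removed, and its mean is $|\Lambda|(\E f+o(1))$. By (d), some open neighborhood of $\nu$ has exponentially small probability. The lower bound of the LDP then forces $\tilde I(\nu)>0$. As $\tilde I$ attains its minimum $0$, it vanishes at the law of $\xi$.
\end{proof}

\section{Proof of Theorem \ref{th:quantum}}

For a finite set $D\subset\Z^d$, let $K^D:=\sum_{x\in D}Q_x$. We define $t_0$ as the supremum of the $L$ such that
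\begin{equation}\label{eq:CL}
C_L:=\sup_{D,\,j,\,|t|\le L}\big\|e^{tK^D/2}c_je^{-tK^D/2}\big\|<\infty.
\end{equation}
By Lemma~\ref{lem:app}, $t_0$ is positive, and it is infinite in the three cases of (iii). Bounds of this type are also the basis of \cite{Oga,OR} in dimension one. We first extend them from linear to Lipschitz exponents.

\begin{lemma}\label{lem:lip}
Let $K,K'$ be self-adjoint matrices of norm at most $R$, and let $G:\R\to\R$ be $L$-Lipschitz. For every matrix $O$,
$$O^*e^{G(K)}O\le(2R+2)^4e^{3L}\kappa^2\,e^{G(K')},\qquad\kappa:=\max_\pm\big\|e^{\pm LK/2}Oe^{\mp LK'/2}\big\|.$$
\end{lemma}

\begin{proof}
For integers $a,b$, let $E_a$ and $E_b'$ be the spectral projections of $K$ on $[a,a+1)$ and of $K'$ on $[b,b+1)$. Using the upper sign if $a\ge b$ and the lower sign otherwise, we get $\|E_aOE_b'\|\le\kappa\,e^{L(1-|a-b|)/2}$. On the other hand,
$$\|e^{G(K)/2}E_a\|\,\|E_b'e^{-G(K')/2}\|\le e^{L+L|a-b|/2}.$$
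At most $(2R+2)^2$ pairs $(a,b)$ contribute. Hence $\|e^{G(K)/2}Oe^{-G(K')/2}\|\le(2R+2)^2e^{3L/2}\kappa$, which is the claim.
\end{proof}

For a Lipschitz function $g$, we set $\cL_\Lambda(g):=|\Lambda|^{-1}\log\int e^{|\Lambda|g}\,d\pi_\Lambda$.

\begin{proposition}[Reduction to Independent Blocks]\label{prop:blocks}
Let $L<t_0$ and $\delta>0$. There is a finite convex function $P_\delta$ on $\R$ such that, for every $L$-Lipschitz function $g$,
$$\limsup\Big|\cL_\Lambda(g)-\sup_y\{g(y)-P_\delta^*(y)\}\Big|\le\delta.$$
\end{proposition}

\begin{proof}
Let $K=K_\Lambda$ and $G(y)=|\Lambda|g(y/|\Lambda|)$, so that $e^{|\Lambda|\cL_\Lambda(g)}=\omega_M(e^{G(K)})$. The constants $C$ below depend only on $Q$, $d$, $k$ and $L$.

\emph{Step 1: heating.} Let $s=(1-2p)^2$ with $0<p<1/2$. We apply Lemma~\ref{lem:kick}. For a lower bound, we keep only the term $\mathcal S=\emptyset$. For an upper bound, we use Lemma~\ref{lem:lip} with $K'=K$ and $O=c_{\mathcal S}$, for which $\kappa\le C_L^{|\mathcal S|}$. This gives
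$$(1-p)^{2n}\le\frac{\omega_{sM}(e^{G(K)})}{\omega_M(e^{G(K)})}\le C|\Lambda|^4(1+pC_L^2)^{2n}.$$

\emph{Step 2: cutting the state.} Pack $\Lambda$ with $\lfloor N/\ell\rfloor^d$ cubes of side $\ell$. Let $M'$ be the direct sum of the compressions of $M$ to these cubes, extended by zero. By \eqref{eq:eta}, $\|M_\Lambda-M'\|_2^2\le|\Lambda|(\eta_\ell+C\ell/N)$. Hence
$$\|M_\Lambda-M'\|_1\le C|\Lambda|\sqrt{\eta_\ell+\ell/N}.$$
By Proposition~\ref{prop:dom}, replacing $\omega_{sM}$ with $\omega_{sM'}$ changes $\log\omega_{sM}(e^{G(K)})$ by at most $C|\Lambda|(1-s)^{-1}\sqrt{\eta_\ell+\ell/N}$.

\emph{Step 3: cutting the observable.} Let $K'$ be the sum of the $Q_x$ supported in a single cube. The difference $K-K'$ has at most $C|\Lambda|(1/\ell+\ell/N)$ terms, each of which is a fixed polynomial in the fields. The operator $Y(t)=e^{tK/2}e^{-tK'/2}$ solves
$$Y'(t)=\frac12Y(t)\,e^{tK'/2}(K-K')e^{-tK'/2}.$$
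By \eqref{eq:CL}, $\log\|Y(\pm L)\|\le C|\Lambda|(1/\ell+\ell/N)$. The same bound holds with $K$ and $K'$ exchanged. Lemma~\ref{lem:lip} with $O=1$ then shows that replacing $K$ with $K'$ changes $\log\omega_{sM'}(e^{G(K)})$ by at most $C|\Lambda|(1/\ell+\ell/N)+C\log|\Lambda|+C$.

\emph{Step 4: conclusion.} In the state $\omega_{sM'}$, the contributions of the cubes to $K'$ are commuting, independent and identically distributed. Let $P_\delta(t)$ be the logarithmic moment generating function of one of them, divided by $\ell^d$. By Cram\'er's theorem and Varadhan's lemma,
$$\frac1{|\Lambda|}\log\omega_{sM'}(e^{G(K')})\longrightarrow\sup_y\{g(y)-P^*_\delta(y)\}.$$
As $N\to\infty$, the errors of the first three steps add up to at most
$$C\big(p+(1-s)^{-1}\sqrt{\eta_\ell}+1/\ell\big)$$
per site. This is below $\delta$ if we choose first $p$ small and then $\ell$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quantum}]
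Fix $L<t_0$. As $\delta$ is arbitrary in Proposition~\ref{prop:blocks}, $\cL_\Lambda(g)$ converges for every $L$-Lipschitz $g$. For $g(y)=ty$, this gives the existence of $P$ and the bound $|P-P_\delta|\le\delta$ on $[-L,L]$. The function $P$ is convex as a limit of convex functions. Its behavior near $0$ follows from Proposition~\ref{prop:conc}. This proves (i).

Next, take $g(y)=-L|y-a|$. By convex duality,
$$\sup_y\{-L|y-a|-P_\delta^*(y)\}=-\sup_{|t|\le L}\{ta-P_\delta(t)\}.$$
Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:IL}
W_L:=\int e^{-|\Lambda|L|y-a|}\,d\pi_\Lambda(y)=e^{-|\Lambda|I_L(a)+o(|\Lambda|)},\qquad I_L(a):=\sup_{|t|\le L}\{ta-P(t)\}.
\end{equation}
For $O_\delta=(a-\delta,a+\delta)$ and $0\le L'<L$, we have
\begin{equation}\label{eq:window}
W_L-e^{-|\Lambda|(L-L')\delta}\,W_{L'}\le\pi_\Lambda(O_\delta)\le e^{|\Lambda|L\delta}\,W_L.
\end{equation}

Let $a$ be a subgradient of $P$ at $t$, and choose $|t|<L'<L<t_0$. Then $I_L(a)=I_{L'}(a)=ta-P(t)$. By \eqref{eq:IL}, the subtracted term in \eqref{eq:window} is negligible, and (ii) follows.

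Assume finally that $t_0=\infty$. Then $I_L$ increases to $P^*$ as $L\to\infty$. The right inequality in \eqref{eq:window} gives
$$\lim_{\delta\to0}\limsup\frac{\log\pi_\Lambda(O_\delta)}{|\Lambda|}\le-P^*(a).$$
If $P^*(a)<\infty$, we use the left inequality with $L'=0$ and $L\delta>P^*(a)$. It gives $\liminf|\Lambda|^{-1}\log\pi_\Lambda(O_\delta)\ge-P^*(a)$. All the $\pi_\Lambda$ are carried by one compact interval, so these local bounds imply the LDP. By (i), $P$ is differentiable at $0$ with derivative $\omega(Q)$, and this is therefore the only zero of $P^*$.
\end{proof}

\appendix

\section{Evolution in Imaginary Time}

The following bounds are standard, and the one-dimensional one goes back to Araki \cite{Ara}. We include the proof because we apply them to odd operators.

\begin{lemma}\label{lem:app}
Let $Q$ be supported in a cube containing $v$ sites. If $v^2\|Q\||t|\le1/2$, then for all $D$ and $j$,
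$$\big\|e^{tK^D/2}c_je^{-tK^D/2}-c_j\big\|\le2v^2\|Q\||t|.$$
If $d=1$, or if the $Q_x$ commute, or if $Q$ is quadratic, then \eqref{eq:CL} holds for every $L$.
\end{lemma}

\begin{proof}
We expand in nested commutators and set $y=|t|\|Q\|$. A sequence $x_1,\dots,x_m$ contributes at most $y^m/m!$ to the norm. Since $Q$ is even, it contributes nothing unless the cube of each $Q_{x_i}$ meets the union of the site of $c_j$ and of the previous cubes. The number of such sequences is at most
$$\prod_{i=0}^{m-1}v(1+iv)\le v^{2m}m!,$$
and the first claim follows by summing a geometric series.

If $d=1$, the union is an interval. At each step, the new cube either lies in this interval or enlarges it. There are at most $2v$ ways to enlarge it, and each adds at most $v$ sites. The number of sequences with $l$ enlarging steps is thus at most $\binom ml(2v)^l(1+lv)^{m-l}$. The series is bounded by
$$\sum_{l\ge0}\frac{(2vy)^l}{l!}\,e^{y(1+lv)}=\exp\big(y+2vye^{vy}\big).$$

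If the $Q_x$ commute, we may discard all but the $v$ terms whose cube contains the site of $c_j$, and the norm is at most $e^{vy}$.

If $Q$ is quadratic, then $[K^D,\cdot]$ acts on the span of the fields by a matrix whose absolute row and column sums are bounded uniformly in $D$. Its exponential is bounded on $\ell^1$, which gives \eqref{eq:CL}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ara} H.~Araki, \emph{Gibbs states of a one dimensional quantum lattice}, Comm. Math. Phys. 14 (1969).

\bibitem{ABPM} N.~J.~B. Aza, J.-B. Bru, W.~de Siqueira Pedra and L.~C.~P.~A.~M. M\"ussnich, \emph{Large deviations in weakly interacting fermions: generating functions as Gaussian Berezin integrals and bounds on large Pfaffians}, Rev. Math. Phys. 34 (2022).

\bibitem{BLS} V.~Bach, E.~H. Lieb and J.~P. Solovej, \emph{Generalized Hartree--Fock theory and the Hubbard model}, J. Stat. Phys. 76 (1994).

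\bibitem{Ber} R.~J. Berman, \emph{Determinantal point processes and fermions on complex manifolds: large deviations and bosonization}, Comm. Math. Phys. 327 (2014).

\bibitem{Bou} G.~Bouch, \emph{Complex-time singularity and locality estimates for quantum lattice systems}, J. Math. Phys. 56 (2015).

\bibitem{Bra} S.~Bravyi, \emph{Lagrangian representation for fermionic linear optics}, Quantum Inf. Comput. 5 (2005).

\bibitem{Com} F.~Comets, \emph{Grandes d\'eviations pour des champs de Gibbs sur $\Z^d$}, C. R. Acad. Sci. Paris 303 (1986).

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DMNS} W.~De Roeck, C.~Maes, K.~Neto\v cn\'y and M.~Sch\"utz, \emph{Locality and nonlocality of classical restrictions of quantum spin systems with applications to quantum large deviations and entanglement}, J. Math. Phys. 56 (2015).

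\bibitem{Ein} A.~Einstein, \emph{Theorie der Opaleszenz von homogenen Fl\"ussigkeiten und Fl\"ussigkeitsgemischen in der N\"ahe des kritischen Zustandes}, Ann. Phys. 33 (1910).

\bibitem{Eum} K.~Eum, \emph{Large deviation principle for determinantal point processes on Stein manifolds}, arXiv:2610.17669.

\bibitem{FLQ} S.~Fan, L.~Liao and Y.~Qiu, \emph{Stationary determinantal processes: $\psi$-mixing property and correlation dimensions}, Stochastic Process. Appl. 144 (2022).

\bibitem{FO} H.~F\"ollmer and S.~Orey, \emph{Large deviations for the empirical field of a Gibbs measure}, Ann. Probab. 16 (1988).

\bibitem{GLM} G.~Gallavotti, J.~L. Lebowitz and V.~Mastropietro, \emph{Large deviations in rarefied quantum gases}, J. Stat. Phys. 108 (2002).

\bibitem{HMO} F.~Hiai, M.~Mosonyi and T.~Ogawa, \emph{Large deviations and Chernoff bound for certain correlated states on a spin chain}, J. Math. Phys. 48 (2007).

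\bibitem{Lan} O.~E. Lanford, \emph{Entropy and equilibrium states in classical statistical mechanics}, Lecture Notes in Physics 20, Springer, 1973.

\bibitem{LeSe} T.~Lebl\'e and S.~Serfaty, \emph{Large deviation principle for empirical fields of Log and Riesz gases}, Invent. Math. 210 (2017).

\bibitem{LLS} J.~L. Lebowitz, M.~Lenci and H.~Spohn, \emph{Large deviations for ideal quantum systems}, J. Math. Phys. 41 (2000).

\bibitem{LR} M.~Lenci and L.~Rey-Bellet, \emph{Large deviations in quantum lattice systems: one-phase region}, J. Stat. Phys. 119 (2005).

\bibitem{LT} H.~Li and A.~Thom, \emph{Entropy, determinants, and $L^2$-torsion}, J. Amer. Math. Soc. 27 (2014).

\bibitem{LySt} R.~Lyons and J.~E. Steif, \emph{Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination}, Duke Math. J. 120 (2003).

\bibitem{Mac} O.~Macchi, \emph{The coincidence approach to stochastic point processes}, Adv. Appl. Probab. 7 (1975).

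\bibitem{Mes} A.~M\'esz\'aros, \emph{Limiting entropy of determinantal processes}, Ann. Probab. 48 (2020).

\bibitem{NR} K.~Neto\v cn\'y and F.~Redig, \emph{Large deviations for quantum spin systems}, J. Stat. Phys. 117 (2004).

\bibitem{Oga} Y.~Ogata, \emph{Large deviations in quantum spin chains}, Comm. Math. Phys. 296 (2010).

\bibitem{OR} Y.~Ogata and L.~Rey-Bellet, \emph{Ruelle--Lanford functions and large deviations for asymptotically decoupled quantum systems}, Rev. Math. Phys. 23 (2011).

\bibitem{Oll} S.~Olla, \emph{Large deviations for Gibbs random fields}, Probab. Theory Related Fields 77 (1988).

\bibitem{OO} H.~Osada and S.~Osada, \emph{Discrete approximations of determinantal point processes on continuous spaces: tree representations and tail triviality}, J. Stat. Phys. 170 (2018).

\bibitem{PP} R.~Pemantle and Y.~Peres, \emph{Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures}, Combin. Probab. Comput. 23 (2014).

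\bibitem{Rue} D.~Ruelle, \emph{Thermodynamic Formalism}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Sab} J.~Sabin, \emph{Static electron-positron pair creation in strong fields for a nonlinear Dirac model}, arXiv preprint, December 2011.

\bibitem{ST} T.~Shirai and Y.~Takahashi, \emph{Random point fields associated with certain Fredholm determinants II: fermion shifts and their ergodic and Gibbs properties}, Ann. Probab. 31 (2003).

\bibitem{Sos} A.~Soshnikov, \emph{Determinantal random point fields}, Russian Math. Surveys 55 (2000).

\bibitem{Wid} H.~Widom, \emph{The strong Szeg\H o limit theorem for circular arcs}, Indiana Univ. Math. J. 21 (1971).

\end{thebibliography}

\end{document}
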